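\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\val}{\operatorname{val}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\si}{\mathrm{si}}
\newcommand{\eps}{\epsilon}
\newcommand{\vs}{\varsigma}

\begin{document}
\title[Immersed Floer theory and teardrops]{Sharp bounds for the invariance of immersed Floer cohomology under Maslov flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, in any closed symplectic manifold, a weakly bounding cochain on an immersed Lagrangian can be continued along a Maslov flow for a time controlled by its valuation and by the areas of holomorphic teardrops and disks. The self-intersections may degenerate arbitrarily along the flow. In the direction of mean curvature flow only teardrops matter, and the constant $2$ in a theorem of Palmer and Woodward is replaced by $1$. The Fukaya algebra is preserved up to quasi-isomorphism and rescaling. For exact homotopies and for graded mean curvature flow, the object of the Fukaya category is preserved. For Lagrangians of dimension at least five, we show that the bound on the self-intersection coefficients is optimal, and that the hypothesis on teardrops cannot be dropped even for flows without self-tangencies.
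\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Floer theory attaches to a Lagrangian an $A_\infty$ algebra whose structure constants count holomorphic disks. Akaho and Joyce \cite{AJ} extended the construction to immersions. The extension is needed in the study of mean curvature flow, which does not keep Lagrangians embedded. In Joyce's version of the Thomas--Yau conjecture \cite{Joyce}, the flow carries a bounding cochain along with it and does not change the object of the Fukaya category. This should go on until the valuation of the cochain at some double point drops to zero, when a surgery is called for. In this paper we bound from below the time before that happens.

We fix some terminology. Let $\phi:L\to X$ be a self-transverse Lagrangian immersion of a closed $n$-manifold in a closed symplectic manifold. Its Fukaya algebra $(CF(\phi),\mu_k)$ is spanned, over the Novikov field $\Lambda$ in a variable $q$, by the differential forms on $L$ and the ordered double points. We write
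\[ b=b^\Delta+b^{\si} \]
for the corresponding decomposition of a cochain. The set $MC(\phi)$ of \emph{weakly bounding cochains} consists of the odd elements $b$ of positive $q$-valuation such that
\[ \sum_{k\ge0}\mu_k(b,\ldots,b)=W(b)\,1 \]
for some $W(b)\in\Lambda$. Inserting $b$ in all possible ways gives an $A_\infty$ algebra $CF(\phi,b)$ with cohomology $HF(\phi,b)$. For an $A_\infty$ algebra $\mathcal B$, let $\mathcal B\langle s\rangle$ be the algebra obtained by multiplying each $\mu_k$ by $q^{s(2-k)}$. It has the same cohomology ring as $\mathcal B$.

A \emph{Maslov flow} moves the symplectic form and the immersion in the direction of the Maslov class; see Definition \ref{flow}. Mean curvature flow coupled to K\"ahler--Ricci flow is a \emph{reverse} Maslov flow. We put $\vs=1$ for a forward flow and $\vs=-1$ for a reverse flow.

The starting point is the main theorem of Palmer and Woodward \cite[Theorem 1.3]{PW}. They take $X$ rational and simply connected, and perturb the flow so that it has finitely many standard self-tangencies. Let $A_i$ be the valuation of the correction made to the cochain at the $i$-th tangency. Their hypothesis is that $\val(b_0)$ and each $A_i$ exceed a constant times the remaining time. The constant is $n-1$ for forward flows and $2$ for reverse flows. Their conclusion is that $W$ changes by a power of $q$ and that the group $HF$ is unchanged.

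Our hypothesis involves two numbers that make sense for any Lagrangian immersion, however degenerate, and any tame almost complex structure $J$. Let $\tau(\phi,J)$ be the infimum of the areas of $J$-holomorphic \emph{teardrops}, that is, disks with one corner. Let $\hbar(\phi,J)\le\tau(\phi,J)$ be the infimum over teardrops and non-constant disks and spheres. Both numbers are positive and lower semicontinuous (Proposition \ref{compact}). Let $n'$ be the largest odd integer that is at most $n$, and set
\begin{equation}\label{kappa}
(\kappa,\kappa')=\begin{cases}(1,0)&\vs=-1,\\ (n-1,\,n'-1)&\vs=1.\end{cases}
\end{equation}

\begin{theorem}[Invariance under Maslov flow]\label{main}
Let $(\omega_t,\phi_t)_{t\in[0,T]}$ be a forward or reverse Maslov flow on a closed manifold $X$, with $\phi_0$ and $\phi_T$ self-transverse. Let $J_t$ be any smooth family of $\omega_t$-tame almost complex structures, and let $b_0\in MC(\phi_0)$. Suppose that, for all $t\in[0,T]$,
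\begin{align}
\val(b_0^{\si})&>\kappa T, & \tau(\phi_t,J_t)&>\kappa(T-t),\label{hyp1}\\
\val(b_0^{\Delta})&>\kappa' T, & \hbar(\phi_t,J_t)&>\kappa'(T-t).\label{hyp2}
\end{align}
Then there exists $b_T\in MC(\phi_T)$ with
\begin{equation}\label{concl}
W(b_T)=q^{2\vs T}W(b_0),\qquad CF(\phi_T,b_T)\simeq CF(\phi_0,b_0)\langle\vs T\rangle,
\end{equation}
where $\simeq$ denotes quasi-isomorphism. In particular $HF(\phi_T,b_T)\cong HF(\phi_0,b_0)$ as rings.
\end{theorem}

Condition \eqref{hyp2} is vacuous for reverse flows, and for all flows if $n\le2$. Thus along mean curvature flow a cochain survives for any time less than
\[ \min\bigl(\val(b_0^{\si}),\ \min_t\tau(\phi_t,J_t)\bigr), \]
however many double points are born or die. The second entry is positive as long as the flow is smooth. So the theorem can be applied repeatedly unless the valuation at a double point tends to zero, as in \cite[Section 3.4]{Joyce}. The passage from $2$ to $1$ owes something to the choice of model: the constant in \cite{PW} comes from a generator of degree $-1$, which the de Rham model does not need.

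When the symplectic form is fixed, one can compare the objects themselves.

\begin{theorem}[Invariance of the object]\label{object}
Let $\phi_t$, $t\in[0,T]$, be Lagrangian immersions in a closed symplectic manifold, self-transverse for $t=0,T$. Let $J_t$ be a smooth family of tame almost complex structures and $b_0\in MC(\phi_0)$. Assume one of the following.
\begin{enumerate}
\item[(a)] $\phi_t$ is an exact regular homotopy generated by $h_t:L\to\R$. In this case set $K(t)=\int_t^T(\max h_s-\min h_s)\,ds$.
\item[(b)] $X$ is Calabi--Yau, $\phi_t$ is a graded mean curvature flow with time normalized as in Definition \ref{flow}, and $b_0$ has degree one. In this case set $K(t)=T-t$.
\end{enumerate}
If $\val(b_0^{\si})>K(0)$ and $\tau(\phi_t,J_t)>K(t)$ for all $t$, then there is $b_T\in MC(\phi_T)$ such that $(\phi_T,b_T)$ and $(\phi_0,b_0)$ are isomorphic in the Fukaya category.
\end{theorem}

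Hicks \cite[Conjecture 3.3.7]{Hicks} conjectured that unobstructedness persists along an exact homotopy whose Hofer length is less than $\val(b_0)$. Part (a) proves this under a hypothesis on teardrops. It is natural to ask whether that hypothesis can be removed, and whether $\kappa$ can be lowered. Both answers are negative.

\begin{theorem}[Optimality]\label{sharp}
Let $n\ge5$ and $\vs=\pm1$. In a smooth hypersurface $X\subset\C P^{n+1}$ of degree $n+2$ there are Maslov flows of sign $\vs$, with $\omega_t$ constant, $L=S^n$ and every $\phi_t$ self-transverse, of the following two kinds.
\begin{enumerate}
\item[(a)] Given $\kappa_1<\kappa$, all hypotheses of Theorem \ref{main} hold, except that $\val(b_0^{\si})>\kappa T$ is weakened to $\val(b_0^{\si})>\kappa_1T$, and $MC(\phi_T)$ is empty.
\item[(b)] Given $R>0$, there is $b_0\in MC(\phi_0)$ with $\val(b_0)>RT$, and $MC(\phi_T)$ is empty.
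\end{enumerate}
\end{theorem}

Unlike the hypothesis on the $A_i$, our hypothesis is imposed at all times and not only at tangencies. Part (b) shows that some such condition is unavoidable: Theorems 1.2 and 1.3 of \cite{PW} do not hold as literally stated. Between tangencies, the argument there transports $J$ by diffeomorphisms, and this is guaranteed to keep $J$ tame only for a short time. Replacing $J$ afterwards can add a term to the cochain, and such terms have to be counted among the $A_i$. The same example disproves the literal form of Hicks's conjecture.

The variation of bounding cochains along homotopies that preserve the double points goes back to Akaho and Joyce \cite[Section 13]{AJ}. The real degree of a double point and the Euler flow are taken from \cite{PW}; see also Alston and Bao \cite{AB}. Related estimates for Legendrian isotopies are due to Dimitroglou Rizell and Sullivan \cite{DRS}. Transport of cochains, including transport through isolated tangencies, also enters the recent program of Kapota and Solomon \cite{KS}.

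The proof in \cite{PW} rests on the gluing analysis at a tangency of Ekholm, Etnyre and Sullivan \cite{EES}. We do no gluing. We put the immersions just before and just after a given time into one Fukaya category. A covering space argument shows that they are isomorphic at low energy, whatever the self-intersections do; the localization is in the spirit of Chekanov \cite{Chek}. We then solve for the new cochain and the isomorphism together, by a variant of Fukaya's argument with cyclic elements \cite[Section 6]{Fuk}. We work with the foundations of \cite{AJ,Fuk}, which need no rationality assumption. The properties we use are listed in Section \ref{model}.

\section{Maslov flows of Lagrangian immersions}

Throughout, $X$ is closed of dimension $2n$. The manifold $L$ is closed, connected and oriented. It carries a relative spin structure and a rank one local system, which we omit from the notation. An \emph{ordered double point} of an immersion $\phi$ is a pair $x=(x^-,x^+)$ of distinct points with the same image. We call $\phi$ \emph{self-transverse} if its sheets meet transversally and it has no triple points. For a function $g$ on $L$, write
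\[ \delta g(x)=g(x^+)-g(x^-). \]

Let $I$ be a compatible almost complex structure. Let $\nabla$ be a unitary connection on $K^{-1}=\Lambda^n_\C(TX,I)$, with curvature $-i\pi\rho$. An oriented Lagrangian immersion $\phi$ determines a unit section $e_\phi$ of $\phi^*K^{-1}$. Its \emph{Maslov form} $m$ is defined by $\nabla e_\phi=i\pi\,m\otimes e_\phi$. Then $dm=-\phi^*\rho$, and a disk $u$ has Maslov index $\int_u\rho+\int_{\partial u}m$.

\begin{definition}\label{flow}
Let $\vs\in\{-1,0,1\}$. A \emph{$\vs$-flow with Hamiltonian} $h_t:L\to\R$ is a smooth family of symplectic forms $\omega_t$ and Lagrangian immersions $\phi_t$ such that
\[ \dot\omega_t=\vs\rho_t,\qquad \phi_t^*\,\iota(\dot\phi_t)\omega_t=\vs m_t+dh_t \]
for some smooth family $(I_t,\nabla_t)$. For $\vs=\pm1$ and $h_t=0$ this is a \emph{forward} or \emph{reverse Maslov flow}. For $\vs=0$ it is an \emph{exact regular homotopy}.
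\end{definition}

We normalize time as in \cite{PW}, so that the area of a disk changes at $\vs$ times its Maslov index. The coupled mean curvature flow is a reverse Maslov flow once its time parameter is multiplied by $\pi$ \cite{CG,Smo}.

Call a flow \emph{generic} if every $\phi_t$ has finitely many double points, and all but finitely many $\phi_t$ are self-transverse.

\begin{lemma}\label{generic}
A $\vs$-flow with self-transverse ends is a $C^\infty$ limit of generic $\vs$-flows with the same ends and the same $(\omega_t,I_t,\nabla_t)$. The Hamiltonians converge as well.
\end{lemma}

\begin{proof}
Choose immersed Weinstein neighborhoods depending smoothly on $t$. Replace $\phi_t$ by the graph $\hat\phi_t$ of $df_t$, where $f_t$ is small and $f_0=f_T=0$. Double points are locally the critical points of the difference of two generating functions. For generic $f$ these have only finitely many births and deaths \cite{Cerf}, and triple points occur at only finitely many times.

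For a loop in $L$, let $Z_t$ be the cylinder along the cotangent fibers between its images under $\phi_t$ and $\hat\phi_t$. It has zero $\omega_t$-area. Differentiate this identity and use $\int_{\partial Z_t}m_t=-\int_{Z_t}\rho_t$. The result is that the closed form $\iota(\dot\phi_t)\omega_t-\vs m_t$ has the same periods for both families. So $\hat\phi_t$ is a $\vs$-flow with Hamiltonian close to $h_t$.
\end{proof}

At a transverse double point $x$, choose a unitary basis in which the tangent plane at $x^+$ is $\R^n$ and the tangent plane at $x^-$ is $\bigoplus_je^{i\pi\alpha_j}\R$, with $0<\alpha_j<1$. The \emph{real degree} of $x$ is
\[ \theta(x)=\sum_j\alpha_j\in(0,n). \]
Suppose $e$ is a unit section of $K^{-1}$ near $\phi(L)$ and $e_\phi=e^{i\pi\vartheta}e$ for a function $\vartheta:L\to\R$. We call $\vartheta$ a \emph{grading}. It gives $x$ the integer degree
\[ |x|=\theta(x)+\delta\vartheta(x). \]

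For short times, a flow can be turned into an exact homotopy.

\begin{lemma}\label{normal}
Let $(\omega_t,\phi_t)$ be a generic $\vs$-flow and $t_0\in[0,T]$. There is a neighborhood $N$ of $Y=\phi_{t_0}(L)$, retracting onto $Y$, such that the following hold for $t$ close to $t_0$.
\begin{enumerate}
\item[(a)] There is a unitary connection on $K^{-1}$, with curvature $-i\pi\sigma$, that has a parallel unit section over $N$. With respect to this section the $\phi_t$ have gradings $\vartheta_t$.
\item[(b)] There are diffeomorphisms $\psi_t$ with $\psi_{t_0}=\mathrm{id}$ and $\psi_t^*(\omega_t-\vs(t-t_0)\sigma)=\omega_{t_0}$.
\item[(c)] Put $\phi'_t=\psi_t^{-1}\circ\phi_t$. There are a primitive $\lambda$ of $\omega_{t_0}$ on $N$ and a smooth family of functions $g_t$ with $(\phi'_t)^*\lambda=dg_t$, such that $\delta g_{t_0}$ vanishes at all double points of $\phi_{t_0}$.
\item[(d)] For $t\neq t_0$, each double point $x$ of $\phi_t$ lies in a smooth family $x_s$, for $s$ between $t_0$ and $t$, and
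\begin{equation}\label{action}
\delta g_t(x)=\int_{t_0}^t\Bigl(\vs\bigl(|x|-\theta(x_s)\bigr)+\delta h_s(x_s)\Bigr)\,ds .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
The space $Y$ is obtained from $L$ by finitely many identifications of points. Hence it is a retract of a neighborhood $N$, by a map homotopic in $X$ to the inclusion, and $H^2(Y)\to H^2(L)$ is injective. So $\omega_{t_0}=d\lambda$ on $N$. Integrating $\phi_{t_0}^*\lambda$ over the chains in $L$ that close up in $Y$ defines a class in $H^1(Y;\R)$. Subtract from $\lambda$ a closed form on $N$ representing the pull-back of this class. Then $\phi_{t_0}^*\lambda=dg_{t_0}$ with $\delta g_{t_0}=0$ at all double points.

Identify the Hermitian bundles $K^{-1}$ for nearby $t$. After a homotopy near finitely many points, $e_{\phi_{t_0}}$ descends to $Y$. Shrinking $N$, we get a smooth unit section $e$ over $N$ for which $\phi_{t_0}$ is graded. Choose a connection $\nabla'$ making $e$ parallel. This proves (a).

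Write $\nabla_t=\nabla'+i\pi\eta_t$. Then $\rho_t=\sigma-d\eta_t$ and $m_t=d\vartheta_t+\phi_t^*\eta_t$. The forms $\omega'_t=\omega_t-\vs(t-t_0)\sigma$ agree with $\omega_t$ on $N$ and satisfy $\dot\omega'_t=-\vs\,d\eta_t$. Let $\psi_t$ be the flow of the vector field $V_t$ given by $\iota(V_t)\omega'_t=\vs\eta_t$. Then (b) holds, and
\[ (\phi'_t)^*\iota(\dot\phi'_t)\omega_{t_0}=\vs m_t+dh_t-\vs\phi_t^*\eta_t=d(\vs\vartheta_t+h_t). \]
By Cartan's formula, (c) holds with $\dot g_t=\lambda(\dot\phi'_t)+\vs\vartheta_t+h_t$.

For $s\ne t_0$ close to $t_0$ the immersion $\phi_s$ is self-transverse, so its double points vary smoothly. Along a family $x_s$, the terms involving $\lambda$ are the same on both sheets. Therefore
\[ \tfrac{d}{ds}\,\delta g_s(x_s)=\vs\,\delta\vartheta_s(x_s)+\delta h_s(x_s). \]
As $s\to t_0$, the points $x_s$ accumulate only at double points of $\phi_{t_0}$, so $\delta g_s(x_s)\to0$. This gives \eqref{action}.
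\end{proof}

\section{Holomorphic teardrops with degenerate boundary condition}

In this section $\phi$ is an arbitrary Lagrangian immersion and $J$ is tame. Let $\HH$ be the closed upper half-plane. Consider a non-constant $J$-holomorphic map $u:\HH\to X$ of finite area, together with a continuous map $\gamma:\R\to L$ such that $\phi\circ\gamma=u|_\R$. We call $u$ a \emph{disk} if $\gamma$ extends continuously to $\R\cup\{\infty\}$, and a \emph{teardrop} otherwise. This defines $\tau(\phi,J)$ and $\hbar(\phi,J)$, with $\inf\emptyset=\infty$.

Since $\phi$ is an immersion, there are $r_0,C>0$ such that $d_L(p,p')\le C\,d_X(\phi(p),\phi(p'))$ whenever $d_L(p,p')\le2r_0$. So two points with sufficiently close images are either \emph{near}, meaning $d_L<r_0$, or \emph{far}, meaning $d_L>2r_0$. In particular, if $\phi^-$ and $\phi^+$ are close to $\phi$, then each double point of $\phi^-\sqcup\phi^+$ is near or far. The double points of a single $\phi^\pm$ are all far.

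\begin{proposition}\label{compact}
\begin{enumerate}
\item[(a)] The functions $\tau$ and $\hbar$ of $(\omega,\phi,J)$ are positive and lower semicontinuous in the $C^\infty$ topology.
\item[(b)] Let $\phi_\nu^\pm\to\phi$ be Lagrangian immersions with self-transverse union. Let $u_\nu$ be $J$-holomorphic strips between $\phi_\nu^-$ and $\phi_\nu^+$, with one corner at a near double point. If the other corner is far, then $\liminf A(u_\nu)\ge\tau(\phi,J)$. If every $u_\nu$ leaves a fixed open neighborhood $N$ of $\phi(L)$, then $\liminf A(u_\nu)\ge\hbar(\phi,J)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We treat both parts together. Consider maps $u_\nu:\HH\to X$, holomorphic for data converging to $(\omega,\phi,J)$, whose boundary lifts $\gamma_\nu$ are continuous except possibly for a near corner at $0$. We may assume that the areas converge to a finite limit $A$.

\smallskip\noindent\emph{Step 1: The mean value inequality.}
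There are $\hbar_0,C_0>0$, independent of $\nu$, with the following property. If $\HH\cap B(z,r)$ contains no corner and has area $A'\le\hbar_0$, then $r^2|du_\nu(z)|^2\le C_0A'$.

For embedded boundary conditions this is \cite[Lemma 4.3.1]{MS}. In general, let $z_*$ maximize $(r-|z_*-z|)\,|du_\nu(z_*)|$. Consider the ball around $z_*$ of radius
\[ \min\bigl(\tfrac12(r-|z_*-z|),\ c/|du_\nu(z_*)|\bigr), \]
with $c$ a small constant. On this ball $\gamma_\nu$ has small length, so it stays in an embedded sheet and the embedded inequality applies. For $\hbar_0$ small, that inequality rules out the second value of the radius. For the first value it gives the claim.

Letting $r\to\infty$ shows that $\hbar\ge\hbar_0$. Non-constant spheres, disks and teardrops can be rescaled so that $\max|du_\nu|=1$. A subsequence, centered at the maximum, then converges to a non-constant plane or half-plane. So $\hbar$ is lower semicontinuous.

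\smallskip\noindent\emph{Step 2: Jumps.}
Let $M_\nu$ be the area measure of $u_\nu$, plus an atom of mass $\hbar_0$ at the corner $0$ if there is one. For $s\in\R$, let $D(s,r)$ be the closed half-disk and $S(s,r)$ its semicircle. By Step 1 there is $\eps_0\in(0,\hbar_0)$ with the following property for large $\nu$. If
\[ M_\nu\{r/2\le|z-s|\le2r\}<\eps_0, \]
then the image of $S(s,r)$ is so short that $\gamma_\nu(s-r)$ and $\gamma_\nu(s+r)$ are either near or far. We call such a semicircle \emph{short}, and in the far case we say that it \emph{jumps}. In a continuous family of short semicircles, either all jump or none does. Small semicircles around a point where $\gamma_\nu$ is continuous, or around the near corner, do not jump.

We use the same words for a map of finite area with boundary on $\phi$ and a boundary puncture. The lengths of the images of the semicircles around the puncture tend to zero. If these semicircles do not jump, then near the puncture the map lifts to the Weinstein neighborhood of $L$, with boundary on the zero section. The singularity is then removable \cite{Oh}. In particular, large semicircles of a teardrop jump.

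A \emph{jumping sequence} is a subsequence together with half-disks $D_\nu=D(s_\nu,r_\nu)$ whose semicircles jump, such that
\[ M_\nu\bigl(D(s_\nu,Rr_\nu)\setminus D(s_\nu,r_\nu/R)\bigr)\to0\quad\text{for every }R>1 \]
and $M_\nu(D_\nu)$ converges. We call the limit its \emph{mass}. The mass is at least $\eps_0$. Otherwise all $S(s_\nu,r)$ with $r\le r_\nu$ would be short, and all would jump.

\smallskip\noindent\emph{Step 3: If a jumping sequence exists, then $A\ge\tau(\phi,J)$.}
Choose a jumping sequence whose mass exceeds the infimum of all masses by less than $\eps_0/2$. Let $D'_\nu=D(s'_\nu,r'_\nu)$ have the least radius $r'_\nu\geq0$ subject to
\[ M_\nu(D_\nu\setminus D'_\nu)\le\eps_0/2 . \]
Since the mass is at least $\eps_0$, we have $|s'_\nu-s_\nu|+r'_\nu=o(r_\nu)$. The semicircles $S(s'_\nu,r)$ with $2r'_\nu<r\le r_\nu$ are short. They are joined to $S(s_\nu,r_\nu)$ through short semicircles, so they all jump. In particular $r'_\nu>0$. Rescale so that $D'_\nu=D(0,1)$.

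Pass to a subsequence along which $M_\nu$ converges weakly. Away from the finite set $\Sigma$ of atoms of mass at least $\hbar_0$, Step 1 gives a smooth limit $u$ with boundary lifted to $L$. Its area is at most $A$, and its large semicircles jump.

Suppose that the small semicircles of $u$ around some $s\in\Sigma\cap\R$ jump. For $\rho_\nu\to0$ slowly enough, $D(s,\rho_\nu)$ is then a jumping sequence, after passing to a subsequence. By minimality of $r'_\nu$, its mass is at most the mass of $(D_\nu)$ minus $\eps_0/2$. This contradicts the choice of $(D_\nu)$. So all singularities of $u$ in $\HH$ are removable. As its large semicircles jump, $u$ is a teardrop.

\smallskip\noindent\emph{Step 4: Conclusion.}
For teardrops, and for strips with a far corner at $\infty$, sufficiently large half-disks form a jumping sequence. Step 3 gives the lower semicontinuity of $\tau$ and the first claim of (b).

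For the second claim, reparametrize so that $u_\nu(i)\notin N$. If area concentrates at an interior point, a sphere bubbles off and $A\ge\hbar$. Otherwise the limit $u$ satisfies $u(i)\notin N$ and has boundary on $\phi(L)$, so it is non-constant. If $u$ jumps at a puncture in $\R$, there is a jumping sequence and $A\ge\tau\geq\hbar$. If not, $u$ is a disk or a teardrop, and again $A\geq\hbar$.
\end{proof}

\section{De Rham model for immersed Floer cohomology}\label{model}

Let $\phi$ be self-transverse, possibly with disconnected domain, and let $J$ be tame. A \emph{polygon} is a $J$-holomorphic disk with corners at double points. At an input corner $x$ the boundary passes from $x^-$ to $x^+$. At the output corner it passes from $x^+$ to $x^-$.

A \emph{tree of polygons} is a rooted planar tree with a polygon at each vertex. The polygons may be constant and may carry spheres. Each edge is labeled either by a double point, which is then a corner of the adjacent polygons, or by the diagonal.

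Suppose a tree lies in a region where $\omega=d\lambda$, and $\phi^*\lambda=dg$. Let $x_0$ be its output and $x_1,\ldots,x_k$ its inputs. By Stokes' theorem its area is
\begin{equation}\label{stokes}
\delta g(x_0)-\sum_{i\ge1}\delta g(x_i),
\end{equation}
where $\delta g=0$ on the diagonal.

We use the following properties of the theory of \cite{AJ,FOOO}, in the de Rham form of \cite[Sections 3, 14, 15]{Fuk}. For pseudo-isotopies and (F2), see \cite{Fuk2}.

\begin{enumerate}
\item[(F1)] The completed tensor product $CF(\phi)$ of $\Lambda$ with $\Omega(L;\C)\oplus\bigoplus_x\C x$ is a strictly unital curved $A_\infty$ algebra, with
\[ \mu_k=\sum_\beta q^{\omega(\beta)}\mu_{k,\beta},\qquad \mu_{0,0}=0,\qquad \mu_{1,0}=\pm d . \]
A component of $\mu_{k,\beta}$ vanishes unless some tree of polygons of class $\beta\in H_2(X,\phi(L))$ has the given inputs and output. In the situation of Lemma \ref{normal}(a), $\mu_{k,\beta}$ has degree $2-k-\sigma(\beta)$. For a disjoint union of immersions, the algebra is an $A_\infty$ category whose objects are the components.

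\item[(F2)] The construction is natural under diffeomorphisms. If two symplectic forms tame $J$ and vanish on $\phi$, the same $\mu_{k,\beta}$ can be used for both.

\item[(F3)] A path $J_s$, together with any change of auxiliary choices, induces a unital $A_\infty$ isomorphism $f_k=\sum q^{\omega(\beta)}f_{k,\beta}$ with $f_{0,0}=0$ and $f_{1,0}=\mathrm{id}$. Its components vanish unless there is a tree as in (F1) in which each polygon is holomorphic for some $J_s$. The map $b\mapsto\sum f_k(b,\ldots,b)$ sends $MC(\phi)$ to $MC(\phi)$ and preserves $W$ and the quasi-isomorphism type of $CF(\phi,b)$. Isomorphism of objects is independent of these choices, and Hamiltonian isotopic objects are isomorphic.

\item[(F4)] The operations in class $\beta$ depend only on neighborhoods of the moduli spaces involved. In particular, strips in a Weinstein neighborhood between two transverse exact graphs compute the Floer theory of these graphs in $T^*L$. There the two graphs are isomorphic, by mutually inverse classes of degree zero \cite{Floer,Seidel}.
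\end{enumerate}

The first lemma is the Euler flow of \cite[Section 7]{PW}.

\begin{lemma}\label{euler}
In the situation of Lemma \ref{normal}(a), suppose that $\omega$ and $\omega+s\sigma$ both tame $J$. Define $E_s(y)=q^{s(1-|y|)}y$. If $b$ is weakly bounding for $\omega$ and $\val(E_sb)>0$, then $E_sb$ is weakly bounding for $\omega+s\sigma$. Its potential is $q^{2s}W(b)$, and its algebra is isomorphic to $CF(\phi,b)\langle s\rangle$.
\end{lemma}

\begin{proof}
Let $S(y)=q^{-s|y|}y$, so that $E_s=q^sS$. By (F1) and (F2), the operations $\mu'_k$ for $\omega+s\sigma$ satisfy
\[ \mu'_k(Sy_1,\ldots,Sy_k)=q^{s(2-k)}S\mu_k(y_1,\ldots,y_k). \]
The same identity follows for the operations deformed by $E_sb$ and by $b$. The case $k=0$ gives the potential.
\end{proof}

\begin{lemma}\label{changeJ}
Let $0\le a'\le a$, and suppose that $a<\tau(\phi,J_s)$ and $a'<\hbar(\phi,J_s)$ along a path $J_s$. Then the map of \textup{(F3)} preserves the pair of conditions $\val(b^{\si})>a$, $\val(b^\Delta)>a'$.
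\end{lemma}

\begin{proof}
Consider a term of $\sum f_k(b,\ldots,b)$ whose output is a double point. If one of its inputs is a double point, its valuation exceeds $a$. If not, follow edges labeled by double points away from the root. This ends at a teardrop, whose area exceeds $a$.

A term with at least one input has valuation greater than $a'$. A term with no input comes from a tree containing a teardrop or a non-constant disk or sphere, whose area exceeds $a'$.
\end{proof}

\begin{lemma}\label{newton}
Let $(\cD,\mathfrak d_k)$ be a curved $A_\infty$ algebra, complete with respect to a valuation $\nu$, with $\nu(\mathfrak d_k(y_1,\ldots,y_k))\ge\sum\nu(y_i)$. Suppose there are $\zeta>0$ and odd linear maps $d,G$ that do not decrease $\nu$, such that
\[ \nu(\mathfrak d_0)\ge\zeta,\qquad \nu(\mathfrak d_1y-dy)\ge\nu(y)+\zeta,\qquad dG+Gd=\mathrm{id}. \]
Then $\sum_k\mathfrak d_k(\xi,\ldots,\xi)=0$ has an odd solution with $\nu(\xi)\ge\zeta$.
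\end{lemma}

\begin{proof}
For odd $\xi$ with $\nu(\xi)\ge\zeta$, let $e=\sum_k\mathfrak d_k(\xi,\ldots,\xi)$. Then $\nu(e)\ge\zeta$. The $A_\infty$ relations give $\mathfrak d_1^\xi e=0$, so $\nu(de)\ge\nu(e)+\zeta$. Replacing $\xi$ by $\xi-Ge$ replaces $e$ by $e-dGe=Gde$, up to terms of valuation at least $\nu(e)+\zeta$. So the iteration starting from $\xi=0$ converges to a solution.
\end{proof}

\section{Invariance for nearby immersions}

Let $\phi$ be a Lagrangian immersion in $(X,\omega)$ with finitely many double points, which need not be transverse. Take $N$, $\lambda$ and $g$ as in Lemma \ref{normal}, so that $\phi^*\lambda=dg$ and $\delta g$ vanishes at the double points. Fix a tame $J$.

\begin{theorem}\label{nearby}
Let $0\le a'\le a$, with $0<a<\tau(\phi,J)$ and $a'<\hbar(\phi,J)$. Let $(\phi_\pm,g_\pm)$ be sufficiently $C^\infty$-close to $(\phi,g)$, with $\phi_\pm^*\lambda=dg_\pm$ and $\phi_-\sqcup\phi_+$ self-transverse. Suppose that $b_-\in MC(\phi_-)$ satisfies
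\begin{equation}\label{weighted}
\val(b_-^\Delta)>a',\qquad \val(b_-(x))>a+\delta g_-(x)\ \text{ for all double points }x .
\end{equation}
Then there is $b_+\in MC(\phi_+)$ that satisfies the same inequalities with $g_+$ in place of $g_-$, has the same potential, and defines an isomorphic object.
\end{theorem}

Here $b(x)$ is the coefficient of $x$, and the algebras $CF(\phi_\pm)$ are the restrictions of the category $CF(\phi_-\sqcup\phi_+)$.

\begin{proof}
Write $g$ also for $g_-\sqcup g_+$. Call a generator \emph{mixed} if it is an intersection of $\phi_-$ with $\phi_+$. Each generator is near or far, where forms count as near.

By the monotonicity lemma there is $\hbar_N>0$, independent of $\phi_\pm$, such that a polygon or non-constant sphere not contained in $N$ has area at least $\hbar_N$. Call a class $\beta$ \emph{small} if $\omega(\beta)<\hbar_N$, and \emph{large} otherwise. Trees of small class lie in $N$.

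Choose $\eta\in(0,\hbar_N)$ with $a+\eta<\tau(\phi,J)$ and $a'+\eta<\hbar(\phi,J)$. Let $\eps$ be the maximum of $|\delta g|$ over all double points of $\phi_-\sqcup\phi_+$. It tends to zero as $(\phi_\pm,g_\pm)\to(\phi,g)$, so we may assume
\[ \eps<\min(a,\eta/5). \]
By Proposition \ref{compact} we may also assume the following.
\begin{itemize}
\item[(i)] Teardrops on $\phi_\pm$, and strips with one near and one far corner, have area greater than $a+\eta$.
\item[(ii)] Non-constant spheres, non-constant disks on $\phi_\pm$, and strips with two near corners that leave $N$ have area greater than $a'+\eta$.
\end{itemize}

\smallskip\noindent\emph{Step 1: No polygon in $N$ has exactly one far corner.}
Let $Y=\phi(L)$. Consider the covering of $Y$ with deck group $H_1(Y)/H_1(L)$, and pull it back by the retraction to a covering $\tilde N\to N$. A path in $L$ between the two preimages of a double point gives a non-zero element of the deck group. So $\phi$ lifts to an embedding $\tilde\phi:L\to\tilde N$. The immersions $\phi_\pm$ lift to exact graphs $\tilde\phi_\pm$ in a Weinstein neighborhood of $\tilde\phi$.

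A polygon in $N$ lifts to $\tilde N$. Each boundary arc of the lift lies on a deck translate of $\tilde\phi_\pm$. The deck transformation is unchanged at a near corner and changes at a far corner. Going once around the boundary proves the claim.

In a tree of small class, the far edges therefore form a forest that has no end at a vertex. So such a tree cannot have exactly one far edge among its inputs and output. If its inputs and output are all near, it has no far edge at all.

\smallskip\noindent\emph{Step 2: The low energy category.}
Use the basis $q^{\delta g(x)}x$, and let $v$ be the corresponding valuation. Thus $v(q^sx)=s-\delta g(x)$, and $v=\val$ on forms. By \eqref{stokes}, the terms of small class involve no power of $q$ in this basis. Let $\bar\mu_k$ be their sum, for $k\le3$.

We have $\bar\mu_0=0$. Indeed, by Step 1 a small tree without inputs has diagonal output, so it has zero area. A tree in $N$ with at most three inputs has area at most $4\eps<\hbar_N$. Hence $\bar\mu_1,\bar\mu_2,\bar\mu_3$ satisfy the first three $A_\infty$ relations. The cohomology of $\bar\mu_1$, with the product $\bar\mu_2$, is a unital category over $\C$ with two objects.

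Consider a small tree with one or two inputs, all near and mixed. By Step 1 all its edges are near, so its polygons lift to $\tilde N$ with boundary on $\tilde\phi_\pm$. Their areas are at most $3\eps$. For $\eps$ small, monotonicity confines them to the Weinstein neighborhood. By (F4) there is a near $\bar\mu_1$-cocycle
\[ c_0\in CF(\phi_-,\phi_+),\qquad v(c_0)=0, \]
of degree zero, which is invertible in the low energy category.

By associativity, multiplication by $c_0$ on either side is a quasi-isomorphism of the $\bar\mu_1$-complexes. This includes their far parts, and it is the reason why no analysis at the double points of $\phi$ is needed.

\smallskip\noindent\emph{Step 3: Estimates.}
Define a valuation
\[ \nu(y)=\min\bigl(v(y^{\rm near})-a',\ v(y^{\rm far})-a\bigr). \]
Then \eqref{weighted} says that $\nu(b_-)>0$.

Consider a term $y_0=q^{\omega(\beta)}\mu_{k,\beta}(y_1,\ldots,y_k)$ with at most one mixed input. Suppose that each input is near, or far, or a designated copy of $c_0$. Let $\Sigma$ be the sum of $\nu(y_i)$ over the inputs other than $c_0$. We claim that
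\begin{equation}\label{est}
\nu(y_0)\ge\begin{cases}\Sigma&\text{if $\beta$ is small and some input is not $c_0$},\\ \Sigma+\eta-3\eps&\text{if $\beta$ is large}.\end{cases}
\end{equation}
Let $p$ and $p'$ be the numbers of far and near inputs other than $c_0$. For the component of $y_0$ on a generator $x_0$, with inputs $x_i$, we have
\[ v(y_0)\ge\Bigl(\omega(\beta)-\delta g(x_0)+\sum_i\delta g(x_i)\Bigr)+\Sigma+pa+p'a' . \]

If $\beta$ is small, the bracket vanishes and $p+p'\ge1$. If in addition $x_0$ is far, then $p\ge1$ by Step 1. This proves the first case of \eqref{est}.

Now let $\beta$ be large. At most $p+2$ of the inputs and output are not forms, so the bracket is at least $\omega(\beta)-(p+2)\eps$. If $p\ge1$, then $v(y_0)\ge\Sigma+a+\hbar_N-3\eps$, because $\eps<a$.

It remains to treat $p=0$. Every polygon of the tree has either no mixed corner, or one mixed input and a mixed output. If the tree has a far edge, follow far edges away from the root. This ends at a curve as in (i), so $\omega(\beta)>a+\eta$. If the tree has no far edge, then $x_0$ is near. The tree is not contained in $N$, since otherwise its area would be at most $2\eps$. So it contains a curve as in (ii), and $\omega(\beta)>a'+\eta$. In both cases \eqref{est} follows.

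\smallskip\noindent\emph{Step 4: The cochain $b_+$.}
Let $W=W(b_-)$. Applying \eqref{est} to the equation for $b_-$ gives $\nu(W\cdot1)>0$.

Subtract $W\cdot1$ from $\mu_0$ on both objects. By unitality this preserves the $A_\infty$ relations. Shift $\phi_-$ by one, so that $c_0$ becomes odd, and deform the operations by $b_-+c_0$. The curvature on $\phi_-$ is now zero. So the deformed operations $\mathfrak d_k$ make
\[ \cD=CF(\phi_+)\oplus CF(\phi_-,\phi_+) \]
a curved $A_\infty$ algebra. Each non-zero term of $\mathfrak d_k$ has at most one mixed input, so \eqref{est} applies.

Let $d$ be the part of $\mathfrak d_1$ built from $\bar\mu_1$ and $\bar\mu_2(c_0,\cdot)$. Then $(\cD,d)$ is the cone of multiplication by $c_0$, and it is acyclic by Step 2. By Step 1 it is the direct sum of its near and far parts. Choose a contraction $G$ of each part over $\C$. Then $G$ does not decrease $\nu$.

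Every other term of $\mathfrak d_1$ has a large class or an input $b_-$. The same is true of every term of $\mathfrak d_0$ other than $-W\cdot1$, because $\bar\mu_0=0$ and $\bar\mu_1(c_0)=0$. By \eqref{est}, Lemma \ref{newton} applies with
\[ \zeta=\min\bigl(\nu(b_-),\ \eta-3\eps\bigr). \]
Write its solution as $\xi=(b_+,c-c_0)$. Since $\nu(\xi)>0$ and $\eps<a$, the element $b_+$ has positive valuation and satisfies \eqref{weighted}. The two components of the equation for $\xi$ say that
\[ b_+\in MC(\phi_+),\qquad W(b_+)=W,\qquad \mu_1^{b_-,b_+}(c)=0 . \]

\smallskip\noindent\emph{Step 5: The class of $c$ is invertible.}
For $j\in\{-,+\}$, consider the cone of multiplication by $c$,
\[ CF(\phi_j,\phi_-)\to CF(\phi_j,\phi_+), \]
for the operations deformed by $b_\pm$. Write its differential as $\partial=\bar\partial+\partial'$, where $\bar\partial$ is built from $\bar\mu_1$ and $\bar\mu_2(\cdot,c_0)$.

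The map $\partial'$ raises $v$ by a fixed positive amount. Indeed, a small term of $\partial'$ has an input $b_\pm$ or $c-c_0$. A large term with $p$ far inputs from $b_\pm$ raises $v$ by at least $\hbar_N-(p+3)\eps+pa\ge\hbar_N-3\eps$.

By Step 2, $\bar\partial$ has a contraction $G'$ over $\C$. Then $\partial G'+G'\partial$ is invertible and null-homotopic, so the cone is acyclic. Thus multiplication by $c$ is bijective on cohomology for both values of $j$. By the Yoneda lemma, $[c]$ is an isomorphism.
\end{proof}

If all the data are $\Z$-graded and $b_-$ has degree one, we can choose $G$ of degree $-1$. Then $b_+$ has degree one.

\section{Invariance along the flow}

Theorems \ref{main} and \ref{object} follow from one statement. Extend \eqref{kappa} by setting $(\kappa,\kappa')=(0,0)$ for $\vs=0$, and write $\osc h=\max h-\min h$.

\begin{theorem}\label{general}
Let $(\omega_t,\phi_t)$ be a $\vs$-flow with Hamiltonian $h_t$ and self-transverse ends, and let $J_t$ be a smooth family of tame almost complex structures. Set
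\[ K(t)=\kappa(T-t)+\int_t^T\osc h_s\,ds,\qquad K'(t)=\kappa'(T-t). \]
Suppose that $b_0\in MC(\phi_0)$ satisfies $\val(b_0^{\si})>K(0)$ and $\val(b_0^\Delta)>K'(0)$. Suppose also that $\tau(\phi_t,J_t)>K(t)$ and $\hbar(\phi_t,J_t)>K'(t)$ for all $t$. Then there is $b_T\in MC(\phi_T)$ satisfying \eqref{concl}.
\end{theorem}

\begin{proof}
By Proposition \ref{compact}(a) and compactness of $[0,T]$, the hypotheses persist under small perturbations of the flow. By Lemma \ref{generic} we may assume that the flow is generic. For the same reason, the hypotheses hold with $K$ and $K'$ replaced by
\[ a(t)=K(t)+\eta_0,\qquad a'(t)=K'(t) \]
for some $\eta_0>0$. Note that $0\le a'\le a$ and $a>0$. If $\phi_t$ is self-transverse, call $b\in MC(\phi_t)$ \emph{admissible} when
\[ \val(b^{\si})>a(t),\qquad \val(b^\Delta)>a'(t). \]

\smallskip\noindent\emph{Step 1: Short intervals.}
We show that every $t_0$ has a neighborhood with the following property. If $t_-\le t_0\le t_+$ lie in it and $\phi_{t_\pm}$ are self-transverse, then each admissible $b$ at time $t_-$ gives an admissible cochain at time $t_+$. The two are related as in \eqref{concl}, with $t_+-t_-$ in place of $T$.

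Apply Lemma \ref{normal} at $t_0$. Put $J=J_{t_0}$, $\phi_\pm=\phi'_{t_\pm}$ and $g_\pm=g_{t_\pm}$. Modify $\psi_{t_+}$ by a small Hamiltonian diffeomorphism so that $\phi_-\sqcup\phi_+$ is self-transverse. This changes $g_+$ by the pull-back of a small function on $N$, so it does not affect $\delta g_+$ at the double points of $\phi_+$.

For $t_\pm$ close to $t_0$, the structure $(\psi_{t_\pm})_*J$ is tamed by both $\omega_{t_\pm}$ and $\omega'_{t_\pm}=\omega_{t_\pm}-\vs(t_\pm-t_0)\sigma$. It is joined to $J_{t_\pm}$ by a path close to $J$. By Proposition \ref{compact}(a), we have $\tau>a(t_\pm)$ and $\hbar>a'(t_\pm)$ along this path. By Lemma \ref{changeJ}, we may therefore use $(\psi_{t_\pm})_*J$ at time $t_\pm$, with any auxiliary choices, without affecting admissibility. We use the choices that come from $CF(\phi_-\sqcup\phi_+)$.

Let $b_-=E_{\vs(t_0-t_-)}b$, transported by $\psi_{t_-}$ to $\phi_-$. By \eqref{action}, at each double point $x$,
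\begin{equation}\label{loss}
\val(b_-(x))-\delta g_-(x)=\val(b(x))+\int_{t_-}^{t_0}\Bigl(\vs\bigl(1-\theta(x_s)\bigr)+\delta h_s(x_s)\Bigr)\,ds .
\end{equation}
The integer degree has canceled. Since $0<\theta<n$, the integrand is at least $-\kappa-\osc h_s$. So the left side of \eqref{loss} exceeds $a(t_0)$.

On forms of odd degree $j$, the valuation changes by $\vs(1-j)(t_0-t_-)\ge-\kappa'(t_0-t_-)$. Hence $b_-$ satisfies \eqref{weighted} with $(a,a')=(a(t_0),a'(t_0))$. For $t_-$ close to $t_0$ it has positive valuation, so $b_-\in MC(\phi_-)$ by Lemma \ref{euler}.

Theorem \ref{nearby} now gives $b_+\in MC(\phi_+)$. Transport it by $\psi_{t_+}$ and apply $E_{\vs(t_+-t_0)}$. The computation \eqref{loss}, repeated on $[t_0,t_+]$, shows that the result is admissible at time $t_+$. Isomorphic objects have quasi-isomorphic endomorphism algebras. So the required relation follows from Lemma \ref{euler}, applied twice.

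\smallskip\noindent\emph{Step 2: Subdivision.}
Around each of the finitely many times at which $\phi_t$ is not self-transverse, choose an interval as in Step 1. The rest of $[0,T]$ is a finite union of compact intervals of self-transverse times. By compactness, these can be subdivided into finitely many intervals as in Step 1. Composing the steps proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{object}]
Theorem \ref{main} is the case $h_t=0$.

For Theorem \ref{object}(a), take $\vs=0$. Then $\psi_t$ and the maps $E_s$ above are identities. Each step consists of changes of $J$, a Hamiltonian diffeomorphism and an application of Theorem \ref{nearby}. All of these preserve the isomorphism class of the object.

For Theorem \ref{object}(b), take $\vs=-1$. In Lemma \ref{normal} use the global parallel section of $K^{-1}$, so that $\sigma=0$ and $\psi_t=\mathrm{id}$. All the cochains constructed have degree one, so they are fixed by $E_s$. We conclude as in (a).
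\end{proof}

\section{Flows that become obstructed}

Let $n\ge5$ and let $X$ be as in Theorem \ref{sharp}. It is simply connected and rational, and $K^{-1}$ is trivial. Fix a Darboux ball $B\subset X$. Our immersed spheres lie in the concentric ball of half the radius, and our almost complex structures are standard on the shell between the two balls. By monotonicity there is $\hbar_B>0$ such that all polygons of area less than $\hbar_B$ lie in $B$.

The spheres are exact and graded. We write $\cA(x)=\delta g(x)$ and call it the \emph{action} of $x$. We describe the examples in $\C^n$ and then shrink them, so that all actions are much smaller than $\hbar_B$. Shrinking multiplies actions by a constant, and we multiply time by the same constant.

\begin{lemma}\label{realize}
Let $\phi_t$ be a regular homotopy of self-transverse Lagrangian spheres as above, and let $\vs=\pm1$. Suppose that at every double point
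\[ |x|-n<\vs\,\tfrac{d}{dt}\cA(x)<|x| . \]
Then $\phi_t$, composed with a suitable family of Hamiltonian diffeomorphisms, is a Maslov flow of sign $\vs$ with $\omega$ and $I$ constant.
\end{lemma}

\begin{proof}
All transverse pairs of Lagrangian planes are symplectically equivalent. So, by Hamiltonian diffeomorphisms supported near the double points, we can arrange that $\theta(x)=|x|-\vs\frac{d}{dt}\cA(x)$. This does not change the actions.

Let $H_t$ generate the new homotopy, and let $\vartheta_t$ be the grading for a global section $e$. Then
\[ \vs\,\delta H_t(x)=\vs\,\tfrac{d}{dt}\cA(x)=\delta\vartheta_t(x). \]
As the double points are transverse, $\vs H_t-\vartheta_t=\phi_t^*F_t$ for a smooth family of functions $F_t$ on $X$. Define a flat connection by $\nabla_te=i\pi\,dF_t\otimes e$. Then $\vs m_t=dH_t$.
\end{proof}

Let $f_0(p)=(1-|p|^2)^{3/2}$ on the unit ball of $\R^n$, and let $f$ agree with $f_0$ near the boundary. The graphs of $d(f-f_0/2)$ and $-df_0/2$ in $T^*\R^n$ close up to an immersed sphere $L_f$. For $f=f_0$ this is the Whitney sphere. A critical point $p$ of index $j$ gives two generators $p,\bar p$. They have degrees $j+1$ and $n-1-j$, and actions $f(p)$ and $-f(p)$.

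Call $f$ a \emph{dimple} if it is Morse with exactly three critical points $x,y,z$, of indices $0,1,n$, such that
\[ \max(f(x),0)<f(y)<f(z),\qquad |f(x)|<f(z). \]
One can change $f(x)$ or $f(z)$ without moving the critical points, by composing $f$ with an increasing function on a component of a sublevel or superlevel set.

We pass to the model on $H^*(L)\oplus\bigoplus_p(\C p\oplus\C\bar p)$ given by homological perturbation \cite[Section 5.4]{FOOO}. Its operations are again sums over trees of polygons. Since $n\ge5$, degree one is spanned by $x$ and degree two by $y$. Let $n_k$ be the coefficient of $q^{\cA(y)-k\cA(x)}y$ in $\mu_k(x,\ldots,x)$, and put
\[ P(w)=\sum_kn_kw^k . \]
When $\cA(x)<0$ we only consider $n_0$ and $n_1$.

\begin{lemma}\label{poly}
Consider a regular homotopy of self-transverse spheres starting at a dimple, together with changes of $J$.
\begin{enumerate}
\item[(a)] While $\cA(x)>0$, the polynomial $P$ changes only by translations of $w$.
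\item[(b)] While $\cA(x)<0$, the number $n_0$ is constant, and so is $n_1$ if $n_0=0$.
\item[(c)] For a dimple with $f(x)>0$, the polynomial $P$ has degree exactly one. For a dimple with $f(x)<0$, we have $n_0\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Over a short time interval the immersions are related by diffeomorphisms close to the identity. By (F2), the $n_k$ are constant for the transported $J$. So it suffices to consider the maps of (F3). These give
\[ P^{\rm new}(\varphi(w))=u(w)P(w), \]
where $\varphi$ counts trees with inputs and output $x$, and $u$ counts trees with one more input $y$ and output $y$. By \eqref{stokes}, the coefficient of $w^k$ in $\varphi$ comes from trees of area $(1-k)\cA(x)$. The coefficient of $w^k$ in $u$ comes from trees of area $-k\cA(x)$.

Areas are non-negative and $f_{1,0}=\mathrm{id}$. So if $\cA(x)>0$, then $\varphi=w+\mathrm{const}$ and $u=1$. If $\cA(x)<0$, then $\varphi=w+O(w^2)$ and $u=1+O(w)$. This proves (a) and (b).

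For (c) we use Ekholm's theorem \cite[Theorem 1.1]{Ek}. It applies to closed Legendrians whose fronts have only cusp edge singularities. After a scaling of the fibers and a small Legendrian isotopy, it gives a regular tame $J$ for which the rigid disks with one positive puncture correspond bijectively to the rigid flow trees with one positive puncture. By (a) and (b), we may compute in this model.

The front of $L_f$ has only two sheets, so its flow trees are single gradient lines of $f$. Two lines descend from $y$. Since $H_0$ of the ball relative to its boundary vanishes, exactly one ends at $x$, and the other ends on the cusp edge. So $n_0=\pm1$. If $f(x)>0$, then also $n_1=\pm1$ and $n_k=0$ for $k\ge2$. In these counts no tree with an internal diagonal edge contributes, because the subtree ending at that edge would have negative area or be trivial.
\end{proof}

\begin{lemma}\label{dimple}
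Let $f$ be a dimple, and let $J$ be any almost complex structure as above.
\begin{enumerate}
\item[(a)] If $f(x)>0$, there is $b\in MC(L_f)$ with $\val(b^{\si})\ge\cA(x)$ and $\val(b^\Delta)\ge\hbar_B$.
\item[(b)] If $f(x)<0$, then $MC(L_f)$ is empty.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $b=wq^{\cA(x)}x$, the Maurer--Cartan equation is a single equation. It reads $P(w)=0$ modulo terms of positive valuation. By Lemma \ref{poly}(c) and Hensel's lemma, it has a solution with $\val(w)\ge0$. In the de Rham model $b$ acquires a form component, which is counted by trees with inputs $x$ and diagonal output. By \eqref{stokes} such trees leave $B$.

(b) Every odd generator $p$ satisfies
\[ \cA(p)\le\tfrac12\cA(z)\,(|p|-1). \]
Indeed, equality holds for $\bar z$, which has degree $-1$. The generators $x$ and $\bar y$ and the odd forms have non-positive action and degree at least one. The generators $\bar x$ and $z$ have action at most $\cA(z)$ and degree at least three.

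Let $b$ be odd with positive valuation, and consider the coefficient of $y$ in $\sum\mu_k(b,\ldots,b)$. A contributing tree with inputs $p_i$ has $\sum(|p_i|-1)=0$. Hence $\sum\cA(p_i)\le0$. If the tree lies in $B$, its area is at least $\cA(y)$ by \eqref{stokes}. Otherwise its area is at least $\hbar_B>\cA(y)$. So all terms with $k\ge1$ have valuation greater than $\cA(y)$. They cannot cancel the leading term $n_0q^{\cA(y)}$ of $\mu_0$, which is non-zero by Lemma \ref{poly}(c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
We first construct a dimple. Choose $p_0$ near the boundary of the unit ball, so that $\alpha=f_0(p_0)>0$ is small. Take coordinates $(s,s')\in\R\times\R^{n-1}$ centered at $p_0$ with $f_0=\alpha+s$, and set
\[ f=f_0-\chi(s)\,r(s'). \]
Here $r$ is a radial bump function with small support. It has a non-degenerate maximum $r(0)=1$ and no other critical point where $r>0$. The function $\chi\ge0$ is a bump function with small support and $-\eps\le\chi'\le1+\eps$, such that $\chi'=1$ at exactly two points and $\chi''\ne0$ there. Then $f$ has exactly two new critical points, of indices $0$ and $1$, with values close to $\alpha$. So $f$ is a dimple.

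\smallskip\noindent\emph{Part (a).}
Choose $\kappa_2>0$ with $\kappa_1<\kappa_2<\kappa$. Choose dimples $f^t$, for $t$ near $0$, with
\[ f^t(x)=-\kappa_2t,\qquad f^t(y)\ \text{constant},\qquad \tfrac{d}{dt}f^t(z)=2\vs . \]
Since $|x|=1$, $|y|=2$ and $|z|=n+1$, Lemma \ref{realize} applies. The Hamiltonian diffeomorphisms in that lemma only amount to a change of $J$.

Fix $J$. By Proposition \ref{compact}(a), $\hbar(\phi_t,J)$ is bounded below by a positive constant for $t$ near $0$. Restrict the flow to $[-t_1,t_2]$, with $0<t_2\ll t_1\ll1$, so that $T=t_1+t_2$. Then the hypotheses on $\tau$ and $\hbar$ hold. Lemma \ref{dimple}(a) gives an initial cochain with $\val(b^\Delta)>\kappa'T$ and $\val(b^{\si})\ge\kappa_2t_1>\kappa_1T$. By Lemma \ref{dimple}(b), the final immersion has no weakly bounding cochain.

\smallskip\noindent\emph{Part (b).}
Call the part of $L_f$ that differs from the Whitney sphere the \emph{finger}. Let $\ell_0$ be the segment of $T^*_{p_0}\R^n$ joining the two sheets of the Whitney sphere, slightly extended at both ends. The finger is the graph of
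\[ \tfrac12df_0-\chi'r\,df_0-\chi\,dr . \]
Choose first the support of $r$, and then $\eps$ and $\chi$, small enough. Then the finger lies in any prescribed neighborhood $U$ of $\ell_0$.

We now coil the finger. Let $\ell_u=\ell_0+u\gamma$ for $u\in[0,1]$. Here $\gamma$ is a loop in a complex line orthogonal to $\ell_0$. It vanishes except near the midpoint of $\ell_0$, has small amplitude, and winds so many times that it encloses area $\pm2\alpha$. The arcs $\ell_u$ are embedded, and they meet the Whitney sphere only where $\ell_0$ does.

An arc is simply connected. So there are Hamiltonians defined near $\ell_u$, locally constant near the two ends, whose flow carries $\ell_0$ to $\ell_u$. For $U$ small, they define symplectic embeddings $\Psi_u:U\to\C^n$. These are the identity near the ends, and $\Psi_u(U)$ meets the Whitney sphere only there.

Apply $\Psi_u$ to the finger and leave the rest of $L_f$ fixed. This gives a regular homotopy with the same three transverse double points. The actions of $x$ and $y$ both change by the swept area, which is $-2\alpha u^2$ for the right sign of $\gamma$. At $u=1$ we have
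\[ \cA(x)<\cA(y)<0 . \]

We claim that the immersion at $u=1$ has a bounding cochain of large valuation. By Lemma \ref{poly}(a) and (c), $n_1\ne0$ until $\cA(x)$ crosses zero. By (F2), this still holds just after the crossing. From then on $n_0$ is constant. It vanishes at $u=1$, since $\cA(y)<0$. By Lemma \ref{poly}(b), $n_1\neq0$ at $u=1$.

The Maurer--Cartan equation for $b=wx$ is thus a power series in $w$ whose coefficients have non-negative valuation. Its constant term has valuation at least $\hbar_B$. Its linear coefficient has valuation $\cA(y)-\cA(x)<\hbar_B/2$. By Hensel's lemma there is a solution with $\val(w)\ge\hbar_B/2$. It gives a cochain $b_0$ in the de Rham model with $\val(b_0)\ge\hbar_B/2$.

Now start at $u=1$, uncoil the finger, and then lower $f(x)$ to a small negative value. The total variation of $\cA(x)$ and of $\cA(y)$ is less than $4\alpha$. So we can traverse the homotopy in time $T=10\alpha$, with both actions changing at speed less than $1/2$. At the same time, modify $f$ on $\{f_0>1/2\}$ so that $\frac{d}{dt}\cA(z)=2\vs$. This is possible because $\alpha$ is small, and it does not affect the argument above. By Lemma \ref{realize} we obtain a Maslov flow, and $MC(\phi_T)$ is empty by Lemma \ref{dimple}(b).

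Finally, shrinking the example makes $T$, and also the Hofer length of the homotopy, arbitrarily small. The bound $\val(b_0)\ge\hbar_B/2$ is unaffected.
\end{proof}

We close with some questions that we have not answered.

\begin{remark}
\begin{enumerate}
\item[(a)] We have shown that $\kappa$ is optimal only for $n\ge5$. We expect the same in lower dimensions, where further generators of degree one and two complicate the examples.
\item[(b)] For forward flows with $n\ge3$, condition \eqref{hyp2} protects the components of $b$ on forms of degree at least three. We do not know whether its condition on $\hbar$ is necessary.
\item[(c)] Is $b_T$ determined up to gauge equivalence by $b_0$ and the flow? In the setting of Theorem \ref{object}, the isomorphism class of the object is determined, but this is a weaker statement.
\item[(d)] When a valuation reaches zero, Palmer and Woodward \cite{PW2} continue the cochain through a surgery, under further hypotheses. Theorem \ref{main} bounds the time before the first such event. Can these events accumulate while the curvature of the immersion stays bounded away from the surgeries?
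\end{enumerate}
\end{remark}

\end{document}
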